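\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Second-order Term for Pseudoshattering Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_b(k)$ be the largest number of words in $[b]^k$ such that the overlap graph of any two of them contains a cycle. Alon and Sivashankar constructed such a family of size $N_b(k)$, proved that $m_b(k)=(1+O(1/k))N_b(k)$ for fixed $b$, and conjectured that equality holds for large $k$. In this article, we study the term of order $1/k$. For every $s$ and all sufficiently large $b$, we show that this term has exactly the conjectured value when $k\equiv -s\pmod b$. In every nonzero residue class, we determine it up to a factor tending to $1$ as $b\to\infty$. We do not prove the conjectured equality itself.
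\end{abstract}

\maketitle

\section{Introduction}

By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, at most $\binom{2q}{q-1}$ subsets of size $q$ of a $(2q+1)$-set can intersect pairwise. This can be read as a statement about partitions into two parts, since two different $q$-subsets intersect exactly when the partitions they define meet in all four possible ways. Kleitman and Spencer \cite{KS} found the largest family of two-part partitions with this property when the sizes of the parts are unrestricted.

This article concerns a version of the problem for partitions into more parts. Alon and Sivashankar \cite{AS} introduced it in connection with the notion of pseudoshattering from learning theory.

\begin{definition}
The \emph{overlap graph} of $x,y\in[b]^k$ is the simple bipartite graph on two copies of $[b]$ with edge set $\{(x_t,y_t):t\in[k]\}$. A set $C\subseteq[b]^k$ is a \emph{clique} if the overlap graph of any two distinct members contains a cycle. We write $m_b(k)$ for the maximum size of a clique.
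\end{definition}

Throughout, $k=bq+r$ with $0\le r<b$, and $s=b-r$. Take the words in which the symbols first appear in the order $1,\dots,b$, the first $s$ symbols occur $q$ times each, and the others occur $q+1$ times each. It is shown in \cite{AS} that these words form a clique. Its size is
\[
N_b(k)=P_b(k)\prod_{i=r+1}^{b}\frac{iq}{iq+r},
\qquad\text{where}\qquad
P_b(k)=\frac{k!}{b!\,(q!)^{s}\,((q+1)!)^{r}}.
\]
Alon and Sivashankar conjectured that $m_b(k)=N_b(k)$ for fixed $b$ and large $k$. They proved that $m_b(k)\le P_b(k)$ for large $k$, which gives the leading term and settles the case $r=0$. They also settled the case $(b,r)=(3,2)$.

From now on, $1\le r\le b-1$. The two bounds then differ in the term of order $1/q$, and we set
\[
c(b,r)=\liminf_{q\to\infty}\,q\Bigl(1-\frac{m_b(bq+r)}{P_b(bq+r)}\Bigr),
\qquad
\lambda(b,r)=r\sum_{i=r+1}^{b}\frac1i .
\]
The construction gives $c(b,r)\le\lambda(b,r)$, and the conjecture predicts equality. In the other direction, Katona's cycle method \cite{Kat} is adapted in \cite{AS} to give $c(b,r)\ge r/b$. This is sharp for $r=b-1$, but it is always less than $1$, whereas $\lambda(b,r)$ can be linear in $b$. Finding a refinement for $1\le r\le b-2$ is posed there as a problem.

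\subsection{Main Results}
Our first result gives the exact value of $c(b,r)$ in infinitely many of the remaining cases.

\begin{theorem}\label{exact}
For every $s\ge1$ there is $b_0(s)$ such that $c(b,b-s)=\lambda(b,b-s)$ for all $b\ge b_0(s)$. That is, for each such $b$,
\[
m_b(k)=\bigl(1+o(1/k)\bigr)N_b(k)\qquad\text{as $k\to\infty$ with $k\equiv-s\pmod b$}.
\]
\end{theorem}

The next result applies to all residues. Logarithms are natural.

\begin{theorem}\label{all}
For all integers $1\le r\le b-1$ and $2\le j\le b-1$,
\[
c(b,r)\ \ge\ \frac{b-1}{b}\Bigl(1+\frac{2(j-1)\log b}{b-2}\Bigr)^{-1}\,r\log\frac{j(b-1)}{b-j+(j-1)r}.
\]
Consequently, as $b\to\infty$ and uniformly in $r$,
\[
c(b,r)=\Bigl(1-O\Bigl(\frac{\log\log b}{\log b}\Bigr)\Bigr)\lambda(b,r).
\]
\end{theorem}

For instance, $c(b,1)\sim\log b$ and $c(b,\lfloor b/2\rfloor)\sim\frac{\log2}{2}\,b$. The previous lower bounds in these two cases were $1/b$ and at most $1/2$. Neither theorem controls terms smaller than $1/k$, so neither proves that $m_b(k)=N_b(k)$.

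Both theorems rest on a description of nearly optimal cliques in the limit. Let $x$ be a uniformly random element of $[b]^{\mathbb N}$, and let $x^{t\to i}$ be $x$ with its $t$-th letter replaced by $i$. For $g\in\mathbb Z^b$ and $S\subseteq[b]$, put $g_S=\sum_{i\in S}g_i$ and $Q(g)=\sum_i g_i(g_i-1)/2\ge0$.

\begin{definition}
A \emph{rule} is a square-integrable map $\gamma:[b]^{\mathbb N}\to\mathbb Z^b$ such that, almost everywhere,
\begin{enumerate}
\item[(R1)] $\gamma_1+\dots+\gamma_b=s$;
\item[(R2)] $\gamma_{\pi(i)}(\pi\circ x)=\gamma_i(x)$ for all $\pi\in S_b$ and $i\in[b]$;
\item[(R3)] $\gamma_S(x^{t\to i})\ge\gamma_S(x^{t\to i'})$ for all $t$, all $S\subseteq[b]$, and all $i\in S$, $i'\notin S$.
\end{enumerate}
We put $I_t=\E\,\gamma_{x_t}(x)-s/b$, $I=\sum_tI_t$, and $\cost(\gamma)=I+\E\,Q(\gamma)$.
\end{definition}

We shall see in \eqref{IJ} that $I_t\ge0$. Informally, a rule reads the beginning of a word and prescribes that the symbol $i$ occurs $q+1-\gamma_i$ times.

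\begin{example}
Let $\gamma_i(x)=1$ if $i$ is one of the first $s$ symbols to appear in $x$, and $\gamma_i(x)=0$ otherwise. This corresponds to the construction above. When $x_t$ changes from $i$ to $i'$, at most one symbol other than $i'$ joins the first $s$, and this happens only if $i$ leaves them. Hence $\gamma$ is a rule. Here $I_t$ is $r/b$ times the probability that $x_1,\dots,x_{t-1}$ contain fewer than $s$ different symbols. Therefore $\cost(\gamma)=\frac rb\sum_{i=r+1}^b\frac bi=\lambda(b,r)$.
\end{example}

\begin{theorem}\label{limit}
For all $1\le r\le b-1$, there is a rule $\gamma$ with $\cost(\gamma)\le c(b,r)$.
\end{theorem}

\section{Cliques and orderings.}\label{orderings}

In this section and the next, $b$ and $r$ are fixed and $q\to\infty$. Each word partitions $[k]$ into level sets, and distinct members of a clique give distinct partitions. We use the following observation.

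\begin{lemma}[{\cite[Lemma 3.1]{AS}}]\label{forest}
If the level sets of two words are all intervals of one linear ordering of $[k]$, then their overlap graph is a forest.
\end{lemma}

Take a maximum clique and delete every word in which one of the $b$ symbols occurs fewer than $q/2$ times. Call the result $C$. By the Chernoff bound, at most $b^{k+1}e^{-q/8}$ words are deleted. As $b!P_b(k)\ge b^k/(k+1)^b$, this number is $o(P_b(k)/q)$. Let $\widehat C$ be the closure of $C$ under permutations of the symbols.

For $g\in\mathbb Z^b$ with sum $s$, let $W_g$ be the set of words in which each symbol $i$ occurs $q+1-g_i$ times. We consider only those $g$ for which all these numbers are at least $q/2$, and we put $\mu_g=|\widehat C\cap W_g|/|W_g|$.

Given an ordering $\omega$ of $[k]$, let $x(\omega,g)\in W_g$ be the word that is nondecreasing along $\omega$. We call $\omega$ \emph{covered} if $x(\omega,g)\in\widehat C$ for some $g$. By Lemma~\ref{forest}, there is at most one such $g$. So a uniformly random ordering is uncovered with probability
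\[
U=1-\sum_g\mu_g .
\]
This is the packing argument of \cite{AS}.

Next, $w_g:=|W_g|/(b!P_b(k))$ equals $\prod_i v(g_i)$, where
\[
v(a)=\prod_{h=1}^{a-1}\Bigl(1-\frac h{q+1}\Bigr)\quad(a\ge1),\qquad
v(a)=\prod_{h=1}^{-a}\Bigl(1+\frac h{q+1}\Bigr)^{-1}\quad(a\le0).
\]
Thus $w_g\le1$, and $q(1-w_g)\to Q(g)$ for fixed $g$. Since $|\widehat C|=b!|C|$, we obtain
\begin{equation}\label{loss}
1-\frac{|C|}{P_b(k)}=U+\sum_g\mu_g(1-w_g).
\end{equation}

We now show that when $U$ is small, membership in $\widehat C$ is rarely affected by a transposition. As in \cite[Lemma 4.1]{AS}, we open a circle at a cut shared by two partitions.

\begin{lemma}\label{swap}
Let $x$ be uniform in $W_g$, and let $x'$ be obtained by exchanging two uniformly random coordinates of $x$. Then $\PP(x\in\widehat C,\ x'\notin\widehat C)\le bU$.
\end{lemma}

\begin{proof}
Condition on the two symbols exchanged. We may assume that they are different, say $i$ and $i'$. Place the level sets of $x$ as arcs around a circle, in a fixed cyclic order with $i$ next to $i'$, and order each arc at random. Call this cyclic order $\omega$. A \emph{cut} of a partition into arcs is a gap between two consecutive arcs. Let $e$ be the cut between the arcs of $i$ and $i'$.

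Exchange the two points next to $e$, keeping the cuts in place. This gives a cyclic order $\omega'$ and a word $x'$, and $(x,x')$ has the required distribution. For each of the $b$ cuts $f$, let $\omega_f$ and $\omega'_f$ be the linear orderings obtained by opening the circles at $f$. Each $\omega'_f$ is uniformly distributed. It therefore suffices to show that $x'\in\widehat C$ whenever $x\in\widehat C$ and all the $\omega'_f$ are covered.

Let $Y_f$ be the partition covering $\omega'_f$. It has $b$ parts, these are arcs of $\omega'$, and $f$ is one of its cuts. Suppose that $e$ is not a cut of $Y_f$. Then $f\ne e$ and the exchanged points lie in one part, so the parts of $Y_f$ are intervals of $\omega_f$. By Lemma~\ref{forest}, $Y_f$ is the partition of $x$. This is impossible, since $x$ separates the exchanged points.

Hence every $Y_f$ consists of intervals of $\omega'_e$, and by Lemma~\ref{forest} they are all equal. This partition has all $b$ cuts of $x'$, so it is the partition of $x'$.
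\end{proof}

We combine this with the following form of Friedgut's junta theorem \cite{Fri}, due to Filmus, O'Donnell and Wu.

\begin{lemma}[\cite{FOW}]\label{junta}
For all $b$ and all $K,\alpha,\eps>0$, there is $L$ with the following property. Let $W\subseteq[b]^k$ be the set of words with prescribed numbers of occurrences of the symbols, all at least $\alpha k$. Suppose that $f:W\to\{0,1\}$ satisfies $\PP(f(x)\ne f(x'))\le K/k$, where $x$ is uniform in $W$ and $x'$ is its image under a random transposition of coordinates. Then $f$ agrees, outside an $\eps$-fraction of $W$, with a Boolean function of at most $L$ coordinates.
\end{lemma}

\section{Proof of Theorem~\ref{limit}}

Write $c=c(b,r)$, which is finite. We restrict to a sequence of values of $q$ along which $q$ times the quantity \eqref{loss} tends to $c$. Then $U=O(1/q)$. If $\|g\|_\infty\ge D\ge2$, then $w_g\le\max(v(D),v(-D))$, and so
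\begin{equation}\label{tight}
\limsup_q\sum_{\|g\|_\infty\ge D}\mu_g\le c\Big/\binom D2 .
\end{equation}

We first construct $\gamma$. By Lemmas~\ref{swap} and~\ref{junta}, for each $g$ and each $n\ge1$, the indicator of $\widehat C$ on $W_g$ is $1/n$-close to a function of boundedly many coordinates. Enumerate the pairs $(g,n)$, and relabel $[k]$ by listing the corresponding sets of coordinates one after another. Each approximating function then depends on an initial segment whose length is bounded independently of $q$.

By a diagonal argument, we may assume that all the limits
\[
F_{g,L}(a)=\lim_q\PP\bigl(x\in\widehat C\ \big|\ x\in W_g,\ (x_1,\dots,x_L)=a\bigr)\qquad(a\in[b]^L)
\]
exist. The law of $(x_1,\dots,x_L)$ on $W_g$ tends to the uniform law. Hence $(F_{g,L})_L$ is a bounded martingale on $[b]^{\mathbb N}$, with an almost sure limit $F_g$. The approximations show that $\E\min(F_{g,L},1-F_{g,L})\to0$, so $F_g\in\{0,1\}$. Also $\E F_g=\lim_q\mu_g$, and \eqref{tight} gives $\sum_g\E F_g=1$.

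Now condition a random ordering $\omega$ on the positions of the points $1,\dots,L$. For each $g$, these positions determine the first $L$ letters of $x(\omega,g)$, and subject to this the word is uniform in $W_g$. The events $x(\omega,g)\in\widehat C$ remain pairwise disjoint. Placing each $t\le L$ at position $\lfloor(a_t-\frac12)q\rfloor+t$ gives $\sum_gF_{g,L}(a)\le1$. Thus almost every $x$ has exactly one $g$ with $F_g(x)=1$, and we call it $\gamma(x)$. Conditions (R1) and (R2) are clear. By Fatou's lemma,
\begin{equation}\label{energy}
\E\,Q(\gamma)\le\liminf_q\,q\sum_g\mu_g(1-w_g)\le c ,
\end{equation}
so $\gamma$ is square-integrable.

To prove (R3), let $S=\{1,\dots,i\}$ with $i<b$, and let $h\in\mathbb Z$. Place one point $t\le L$ at position $i(q+1)-h$, and the others as before. For fixed $g$ and large $q$, the $t$-th letter of $x(\omega,g)$ is $i$ if $g_S\le h$, and $i+1$ otherwise. Disjointness gives
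\[
\sum_{g_S\le h}F_{g,L}(a^{t\to i})+\sum_{g_S>h}F_{g,L}(a^{t\to i+1})\le1 .
\]
Letting $L\to\infty$, we see that the events $\gamma_S(x^{t\to i})\le h$ and $\gamma_S(x^{t\to i+1})>h$ are almost surely disjoint. As $h$ is arbitrary, $\gamma_S(x^{t\to i})\ge\gamma_S(x^{t\to i+1})$. Now (R3) follows from (R2).

Finally, we bound $U$. Condition only on $t$ being at position $i(q+1)-h$. Every symbol occurs at least $q/2$ times, so the conditional probability of $x(\omega,g)\in\widehat C$ is at most $(2k/q)\mu_g$. By \eqref{tight}, we may pass to the limit in the sum over $g$. The conditional probability that $\omega$ is uncovered therefore tends to
\[
\PP\bigl(\gamma_S(x^{t\to i+1})\le h<\gamma_S(x^{t\to i})\bigr).
\]
By (R1) and (R2), $\E\gamma_l(x^{t\to i})$ equals $s/b+I_t$ for $l=i$, and $s/b-I_t/(b-1)$ otherwise. So the sum of these probabilities over $h$ is
\[
\E\bigl[\gamma_S(x^{t\to i})-\gamma_S(x^{t\to i+1})\bigr]=\frac{b}{b-1}\,I_t .
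\]
Each conditioning event has probability $1/k$, and two different ones intersect with probability $O(k^{-2})$. Summing over larger and larger finite sets of triples $(t,i,h)$, we get
\[
\liminf_q\,qU\ge\frac1b\sum_t(b-1)\frac b{b-1}I_t=I .
\]
Together with \eqref{loss} and \eqref{energy}, this gives $\cost(\gamma)\le c$.\qed

\section{Rules with marked symbols.}\label{marked}

To prove Theorem~\ref{exact}, we reveal the letters of $x$ one at a time, and this breaks the symmetry (R2). We therefore define a \emph{$j$-rule} in the same way as a rule, except that (R2) is required only for permutations fixing each of $1,\dots,j$. These symbols are \emph{marked}, and the other $n=b-j$ symbols are \emph{unmarked}. Fixing finitely many letters in a $j$-rule, and marking the symbols used, gives a $j'$-rule on the remaining coordinates, for some $j'\ge j$ and after relabelling.

We write $a^+=\max(a,0)$ and $a^-=(-a)^+$. For $i\ne i'$, let $e=\gamma(x^{t\to i'})-\gamma(x^{t\to i})$. Condition (R3) gives
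\begin{equation}\label{third}
\sum_{l\ne i,i'}e_l^-\le e_{i'},\qquad\sum_{l\ne i,i'}e_l^+\le-e_i .
\end{equation}
Put $J_t(i,i')=\E[\gamma_i(x^{t\to i})-\gamma_i(x^{t\to i'})]\ge0$. Then (R1) and \eqref{third} give
\begin{equation}\label{IJ}
I_t=\frac1{b^2}\sum_{i,i'}J_t(i,i'),\qquad \E\|e\|_1\le2\bigl(J_t(i,i')+J_t(i',i)\bigr).
\end{equation}

\begin{lemma}\label{light}
Fix $j$, and let $b$ be sufficiently large. Let $\gamma$ be a $j$-rule with $I_t\le1/200$ for all $t$. Put $R=|\{l>j:\gamma_l\ge1\}|$ and $p_i=\PP(\gamma_i\le0)$. Then
\[
I\ge\frac{21}{20}\,\E\Bigl[R\Bigl(1-\frac Rn\Bigr)\Bigr]+\frac1{40}\sum_{i\le j}p_i(1-p_i).
\]
\end{lemma}

\begin{proof}
We may assume $I<\infty$. Let $f_l$ be the indicator of $\gamma_l\ge1$, and let $\Var_t$ denote variance in the $t$-th coordinate. By \eqref{IJ},
\begin{equation}\label{dir}
\sum_{t,l}\E\Var_tf_l=\frac1{2b^2}\sum_{t,l}\sum_{i,i'}\E\bigl(f_l(x^{t\to i})-f_l(x^{t\to i'})\bigr)^2\le2I .
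\end{equation}
The Efron--Stein inequality now gives $\sum_{i\le j}p_i(1-p_i)\le2I$.

For the rest of the proof, $l$ ranges over the unmarked symbols. Put $\bar f=R/n$ and $h_l=f_l-\bar f$. Then $\E h_l=0$ and $\sum_l\|h_l\|^2=\E[R(1-R/n)]$. It suffices to prove that $\sum_l\|h_l\|^2\le0.9I$.

We use the orthogonal decomposition of functions on a product space by sets of coordinates \cite[Chapter 8]{OD}. Let $A_d$ be the total squared norm of the degree $d$ parts of the $h_l$. Passing from $(f_l)$ to $(h_l)$ is an orthogonal projection, so \eqref{dir} gives $\sum_d dA_d\le2I$. Hence
\begin{equation}\label{levels}
3\sum_l\|h_l\|^2\le2I+2A_1+A_2 .
\end{equation}

The mean zero functions on $[b]$ split orthogonally as $M\oplus V$. Here $M$ consists of those that are constant on the unmarked symbols, and $V$ is spanned by the functions $u_l=\mathbf 1_{\{l\}}-\frac1n\mathbf 1_{\{j+1,\dots,b\}}$. Let $\Pi_t^M$ and $\Pi_{t,l}$ be the projections onto $M$ and onto the span of $u_l$, acting in coordinate $t$. Write $I=I'+I''$, where $I'$ collects the terms of \eqref{IJ} in which both $i$ and $i'$ are unmarked. Averaging over the unmarked symbols and using Jensen's inequality, we get as in \eqref{dir} that
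\begin{equation}\label{PM}
\sum_{t,l}\|\Pi_t^Mh_l\|^2\le2I'' .
\end{equation}

Let $D_{t,l}$ be the average of $f_l(x^{t\to l})-f_l(x^{t\to l'})$ over unmarked $l'\ne l$. Then $\Pi_{t,l}f_l=D_{t,l}\,u_l(x_t)$ and $\|u_l\|^2=(n-1)/(nb)$. Also $0\le D_{t,l}\le1$ by (R3), and $\E D_{t,l}\le\frac1{n-1}\sum_{l'}J_t(l,l')$. It follows that $\sum_{t,l}\|\Pi_{t,l}f_l\|^2\le(b/n)I'$. Moreover, $\sum_l\Pi_{t,l}$ is $n/(n-1)$ times the projection onto $V$. So \eqref{dir} gives $\sum_{t,l}\|\Pi_{t,l}\bar f\|^2\le2I/(n-1)$. By the triangle inequality,
\begin{equation}\label{PV}
\sum_{t,l}\|\Pi_{t,l}h_l\|^2\le I'+o(1)I\qquad(b\to\infty).
\end{equation}

The family $(h_l)$ has sum zero and is equivariant under permutations of the unmarked symbols. Its degree one component in coordinate $t$ is therefore $a_tu_l(x_t)$, where $a_t=\E D_{t,l}\le(1+o(1))I_t$. Thus $A_1\le2\sum_tI_t^2\le I/100$.

Now consider a degree two component. By the same symmetry, its part in $M\otimes M$ vanishes. Its parts in $V\otimes M$ and $M\otimes V$ have the forms $u_l\otimes m$ and $m'\otimes u_l$. Its part in $V\otimes V$ is a multiple of
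\[
u_l\otimes u_l-\frac1n\sum_{l'}u_{l'}\otimes u_{l'} ,
\]
because the tensors in $V\otimes V$ fixed by the stabilizer of $l$ form a space of dimension two. Projecting either factor of this tensor onto $u_l$ keeps a fraction $(n-2)/(n-1)$ of its squared norm.

Write $A_2=A'+A''$, where $A'$ comes from the parts in $V\otimes V$. Then \eqref{PV} gives $(2-o(1))A'+A''\le I'+o(1)I$, and \eqref{PM} gives $A''/2\le I''$. Adding these, we obtain $A_2\le(2/3+o(1))I$. The right side of \eqref{levels} is now at most $(8/3+1/50+o(1))I\le2.7I$, as required.
\end{proof}

\section{Proof of Theorem~\ref{exact}}

In this section $s$ is fixed, and all asymptotic notation refers to $b\to\infty$, uniformly over the rules considered. Put $\rho=1.01^{1/s}$ and $\eta=1/(4s+4)$. For $0\le j\le s$ and $z\ge0$, define
\[
\lambda_j=r\sum_{i=r+1}^{b-j}\frac1i,\qquad
\psi_j(z)=\rho^j\Bigl(0.9z+0.1\min\bigl(z,(j+1)\eta\bigr)\Bigr).
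\]
We note that $\lambda_j\le s-j$ and $\psi_j(z)\le1.01z$, and that $\psi_j(z)\le0.96z$ when $z\ge1/2$. For a $j$-rule $\gamma$, set
\[
\eps(\gamma)=\E\sum_{i\le j}(1-\gamma_i)^+,\qquad
\Phi(\gamma)=\cost(\gamma)-\lambda_j-\psi_j(\eps(\gamma)).
\]
We will show that $\Phi\ge0$ when $b$ is large. By Theorem~\ref{limit}, the case $j=0$ implies Theorem~\ref{exact}.

Since $|g_i|\le1+\sqrt{2Q(g)}$, we have $\eps(\gamma)=O(1+\sqrt{\cost(\gamma)})$. Hence $\Phi$ is bounded below, and $\Phi(\gamma)<0$ implies $\cost(\gamma)=O(1)$.

\begin{lemma}\label{dictator}
Let $b$ be sufficiently large, let $0\le j\le s$, and let $\gamma$ be a $j$-rule with $\Phi(\gamma)<0$. Then $j<s$, and there is a coordinate $t$ with $\E(1-\gamma_{x_t})^+=o(1)$.
\end{lemma}

\begin{proof}
The set $H=\{t:I_t>1/400\}$ has size $O(1)$. With probability $1-o(1)$, the letters indexed by $H$ are distinct and unmarked. Condition on this event. By symmetry, we may take these letters to be $j+1,\dots,j'$, where $j'=j+|H|$. We obtain a $j'$-rule $\gamma'$.

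All conditional values of $I_t$ and $\E Q$ are nonnegative. So $\gamma'$ satisfies the hypothesis of Lemma~\ref{light}, and
\[
\cost(\gamma)\ge\sum_{t\in H}I_t+(1-o(1))\cost(\gamma').
\]
Also $\E\max_i\gamma_i^2=O(1)$. By the Cauchy--Schwarz inequality, the conditioning changes $\E\gamma_{x_t}$ for $t\in H$, and $\E(1-\gamma_i)^+$ for $i\le j$, by $o(1)$. Thus
\begin{equation}\label{cond}
\cost(\gamma)\ge\sum_{j<i\le j'}\E\gamma'_i+\cost(\gamma')-o(1),
\end{equation}
and $\eps':=\E\sum_{i\le j}(1-\gamma'_i)^+$ equals $\eps(\gamma)+o(1)$. If $H=\varnothing$, there are no error terms.

Let $g\in\mathbb Z^b$ have sum $s$, and put $n'=b-j'$ and $R=|\{l>j':g_l\ge1\}|$. We claim that
\begin{equation}\label{point}
\sum_{j<i\le j'}g_i+\frac{21}{20}R\Bigl(1-\frac R{n'}\Bigr)+Q(g)\ \ge\ s-j+\sum_{i\le j}\bigl((1-g_i)^++g_i^-\bigr).
\end{equation}
If $R\le n'/21$, the middle term on the left is at least $R$. The claim then follows from $\sum_ig_i=s$ and the inequality $(a-1)^++a^-\le a(a-1)/2$ for integers $a$. If $R>n'/21$, then $Q(g)\ge\sum_ig_i^-\ge n'/21-s$ is large. The claim holds in this case because the two sums in \eqref{point} are $O(1+\sqrt{Q(g)})$.

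Put $p_i=\PP(\gamma'_i\le0)$ and $\nu=\E\sum_{i\le j}(\gamma'_i)^-$, so that $\eps'=\nu+\sum_{i\le j}p_i$. Combining \eqref{cond}, \eqref{point} and Lemma~\ref{light}, we get
\begin{equation}\label{main}
\cost(\gamma)\ge s-j+\Bigl[\eps'+\nu+\frac1{40}\sum_{i\le j}p_i(1-p_i)\Bigr]+\frac1{40}\sum_{j<i\le j'}p_i(1-p_i)-o(1).
\end{equation}
The bracket is at least $\eps'$, and it is at least $\frac{81}{80}\eps'$ if $\eps'\le1/2$. In both cases it is at least $\psi_j(\eps')$. If $H=\varnothing$, this gives $\Phi(\gamma)\ge0$, a contradiction.

So we may choose $t\in H$. Let $i\in\{j+1,\dots,j'\}$ be its letter. Since $\Phi(\gamma)<0$, inequality \eqref{main} gives $p_i(1-p_i)=o(1)$. On the other hand, $\E\gamma'_i\ge1/400-o(1)$ and $\E(\gamma'_i)^2=O(1)$, so $1-p_i$ is bounded away from zero. Hence $p_i=o(1)$, and the Cauchy--Schwarz inequality gives $\E(1-\gamma_{x_t})^+=o(1)$.

Suppose finally that $j=s$. We have $\cost(\gamma)\ge I_t\ge1-o(1)$, and \eqref{main} gives $\cost(\gamma)\ge\eps(\gamma)-o(1)$. The first bound exceeds $\psi_s(\eps(\gamma))$ if $\eps(\gamma)\le1/2$, and the second does so otherwise. As $\lambda_s=0$, this contradicts $\Phi(\gamma)<0$.
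\end{proof}

We now prove $\Phi\ge0$ by downward induction on $j$. The case $j=s$ is contained in Lemma~\ref{dictator}. Let $j<s$ and $n=b-j$. Suppose that $\gamma$ is a $j$-rule with $\Phi(\gamma)<0$, and take $t$ from Lemma~\ref{dictator}. Fixing $x_t=i\le j$ gives a $j$-rule $\gamma^{(i)}$, and fixing $x_t=j+1$ gives a $(j+1)$-rule $\gamma^*$. Put
\[
\alpha=\E\sum_{i\le j}(1-\gamma^*_i)^+,\quad
\beta=\E(1-\gamma^*_{j+1})^+,\quad
\eps_i=\eps(\gamma^{(i)}),\quad
B_i=\E\gamma^{(i)}_i-1 .
\]
Then $\eps(\gamma^*)=\alpha+\beta$ and $\eps(\gamma)=\frac nb\alpha+\frac1b\sum_i\eps_i$. For large $b$ we have $\beta\le\eta$. Since $I_t=r/b+\E(\gamma_{x_t}-1)$,
\begin{equation}\label{rec1}
\cost(\gamma)\ge\frac rb+\frac nb\bigl(\cost(\gamma^*)-\beta\bigr)+\frac1b\sum_{i\le j}\bigl(\cost(\gamma^{(i)})+B_i\bigr).
\end{equation}

Apply \eqref{third} to $e=\gamma^{(i)}-\gamma^*$. It gives $e_i\ge0$ and $\eps_i-\alpha\le\E e_i\le B_i+\alpha$. Hence $\max(\eps_i,\alpha)\le B_i+2\alpha$. For any $\tau\ge0$, considering the cases $\alpha\le\tau$ and $\alpha>\tau$ shows that
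\[
\min(\eps(\gamma),\tau)\le\frac nb\min(\alpha,\tau)+\frac1b\sum_{i\le j}\max(\eps_i,\alpha).
\]
Therefore
\begin{equation}\label{rec2}
\psi_j(\eps(\gamma))\le\frac nb\psi_j(\alpha)+\frac1b\sum_{i\le j}\bigl(\psi_j(\eps_i)+B_i+2\alpha\bigr).
\end{equation}
As $\beta\le\eta$, we also have
\begin{equation}\label{rec3}
\psi_{j+1}(\alpha+\beta)\ge\rho\,\psi_j(\alpha)+\beta\ge\psi_j(\alpha)+\beta+0.9(\rho-1)\alpha .
\end{equation}

Now $\lambda_j=\frac rb+\frac nb\lambda_{j+1}+\frac jb\lambda_j$. Combining this with \eqref{rec1}, \eqref{rec2} and \eqref{rec3}, we obtain
\[
\Phi(\gamma)\ge\frac nb\Phi(\gamma^*)+\frac1b\sum_{i\le j}\Phi(\gamma^{(i)})+\frac{0.9(\rho-1)n-2j}{b}\,\alpha .
\]
The first term is nonnegative by induction, and the last is nonnegative for large $b$. Let $-G$ be the infimum of $\Phi$ over all $j$-rules, so that $0<G<\infty$. We have shown that every $j$-rule with $\Phi<0$ satisfies $\Phi\ge-(j/b)G$. Thus $G\le(j/b)G$, a contradiction. This proves Theorem~\ref{exact}.\qed

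\section{Proof of Theorem~\ref{all}}

We use the subadditivity of entropy, as in the entropy proof of the edge-isoperimetric inequality on the cube. For a bounded function $f\ge0$ of independent variables, put $\Ent f=\E f\log f-\E f\log\E f$. Then
\begin{equation}\label{tensor}
\Ent f\le\sum_t\E\Ent_tf ,
\end{equation}
where $\Ent_t$ is taken in the $t$-th variable alone \cite[Chapter 4]{BLM}. The case of countably many variables follows from the finite case by convexity and martingale convergence. If $f$ is an indicator with mean $p$, then $\Ent f=p\log(1/p)$.

Let $\gamma$ be the rule given by Theorem~\ref{limit}, and put $\delta_i=1-\gamma_i$. Then $\sum_i\delta_i=r$ and $Q(\delta)=Q(\gamma)$. By (R2) and \eqref{IJ}, $J_t(i,i')=J_t:=bI_t/(b-1)$ for all $i\ne i'$. By (R2) and \eqref{third},
\begin{equation}\label{other}
\E\bigl|\delta_1(x^{t\to i})-\delta_1(x^{t\to i'})\bigr|\le\frac{2J_t}{b-2}\qquad(i,i'\ne1).
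\end{equation}

We generate $x$ in two steps, using independent variables $y_t$ and $z_t$. Let $y_t$ be uniform on $\{j+1,\dots,b\}$. Let $z_t$ take each of the values $1,\dots,j$ with probability $1/b$, and the value $0$ otherwise. Set $x_t=z_t$ if $z_t\ne0$, and $x_t=y_t$ if $z_t=0$. Then $x$ is uniform. For $\ell\ge1$, let $f_\ell$ be the indicator of $\delta_1(x)\ge\ell$, and put $p_\ell(y)=\E[f_\ell\mid y]$. We apply \eqref{tensor} to the variables $z_t$, with $y$ fixed.

Fix all variables except $z_t$. Then $f_\ell$ becomes a function $h:\{0,\dots,j\}\to\{0,1\}$, and $h(1)\le h(0)$ by (R3). Let $p$ be its mean. If $h(0)=1$, we use $p\log(1/p)\le1-p$. If $h(0)=0$, then $h(1)=0$, and we use $p\log(1/p)\le p\log b$. As $\log b\ge1$, in both cases
\[
\Ent_tf_\ell\le\frac1b\Bigl(|h(1)-h(0)|+\log b\sum_{i=2}^j|h(i)-h(0)|\Bigr).
\]
Summing over $\ell$ and $t$, and using \eqref{other}, we get
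\begin{equation}\label{upper}
b\sum_{\ell\ge1}\E\Bigl[p_\ell\log\frac1{p_\ell}\Bigr]\le\kappa I,\qquad
\kappa:=\frac b{b-1}\Bigl(1+\frac{2(j-1)\log b}{b-2}\Bigr).
\end{equation}

We bound the left side from below by symmetry. Put $R_\ell=|\{i\le b:\delta_i\ge\ell\}|$ and $K_\ell=|\{i\le j:\delta_i\ge\ell\}|$. For $0\le R\le b$, define
\[
\theta(R)=\frac{b-j+(j-1)R}{j(b-1)},\qquad\varphi(R)=R\log\frac1{\theta(R)} .
\]
Given $y$, the variables $\delta_1,\dots,\delta_j$ are exchangeable, so $p_\ell=\E[K_\ell/j\mid y]$. Unconditionally, all of $\delta_1,\dots,\delta_b$ are exchangeable. Hence, given $R_\ell$ and the event $\delta_1\ge\ell$, the mean of $K_\ell/j$ is $\theta(R_\ell)$. Two applications of Jensen's inequality give
\begin{equation}\label{lower}
\E\Bigl[p_\ell\log\frac1{p_\ell}\Bigr]\ge\E\Bigl[\frac{K_\ell}j\log\frac j{K_\ell}\Bigr]=\E\Bigl[f_\ell\log\frac j{K_\ell}\Bigr]\ge\E\Bigl[f_\ell\log\frac1{\theta(R_\ell)}\Bigr]=\frac{\E\,\varphi(R_\ell)}b .
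\end{equation}

We claim that $\sum_{\ell\ge1}\varphi(R_\ell)+Q(\delta)\ge\varphi(r)$ at every point. On $[0,b]$, the function $\theta$ is increasing and at most $1$, and $\varphi'\ge-1$. Also
\[
r\le\sum_{\ell\ge1}R_\ell=r+\sum_i\delta_i^-\le r+Q(\delta).
\]
If $R_1\ge r$, then $\varphi(r)\le\varphi(R_1)+R_1-r\le\varphi(R_1)+Q(\delta)$. If $R_1<r$, then every $R_\ell$ is less than $r$, and so $\sum_\ell\varphi(R_\ell)\ge\sum_\ell R_\ell\log(1/\theta(r))\ge\varphi(r)$. This proves the claim.

The claim, \eqref{upper} and \eqref{lower} give $\varphi(r)\le\kappa\cost(\gamma)\le\kappa\,c(b,r)$. This is the first assertion of the theorem.

For the second assertion, take $j=\lceil b/\log^2b\rceil$, so that $\kappa=1+O(1/\log b)$. Put $a=\log(b/r)$ and $\sigma(u)=\log(1+(e^u-1)/j)$. Since $\theta(r)\le\frac rb+\frac1j(1-\frac rb)$, we have $\log(1/\theta(r))\ge a-\sigma(a)$. The function $\sigma$ is convex, $\sigma(0)=0$, and $a\le\log b$. Hence
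\[
\frac{\sigma(a)}a\le\frac{\sigma(\log b)}{\log b}\le\frac{\log(1+\log^2b)}{\log b}.
\]
It follows that $c(b,r)\ge\bigl(1-O(\log\log b/\log b)\bigr)\,r\log(b/r)$. As $c(b,r)\le\lambda(b,r)\le r\log(b/r)$, the proof is complete.\qed

\end{document}
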